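\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{p-1}}
\newcommand{\X}{\bm X}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof of the Kolmogorov limit for inner products on high-dimensional hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Pham showed that the Kolmogorov--Smirnov statistic of the pairwise inner products of $n$ uniform points on $\Sp$ has the classical Kolmogorov limit whenever $\min\{n,p\}\to\infty$. We give a short proof of this theorem, with no relation imposed between $n$ and $p$. It rests on one bound for a characteristic function, obtained by replacing the inner products with independent variables one pair at a time. Since the error is cubic in the kernel, the same bound gives both the finite-dimensional limits and the control of the supremum. No martingale limit theorem, Gaussian approximation of the sphere, or maximal inequality for U-processes is needed. We also include brief proofs of the accompanying characterization, consistency theorem and information lower bound.
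\end{abstract}

\tableofcontents

\section{Introduction}

Let $\X_1,\dots,\X_n$ be independent observations from a law $\mu$ on the unit sphere $\Sp\subset\mathbb R^p$, and write $\mu_0$ for the uniform law. A basic problem of directional statistics is to test
\[
H_0:\mu=\mu_0\qquad\text{against}\qquad H_1:\mu\ne\mu_0
\]
when the dimension may grow with the sample size. Jiang and Pham \cite{JP} proposed the statistic
\begin{equation}\label{T}
T_n:=\sup_{t\in[-1,1]}\Big|\frac1N\sum_{1\le i<j\le n}\one_{\{\X_i^\top\X_j\le t\}}-m(t)\Big|,
\qquad N:=\binom n2,
\end{equation}
where $m$ is the distribution function of $\X_1^\top\X_2$ under $H_0$. Their main limit theorem, which supplies the critical values of the test, says that under $H_0$ the variable $\sqrt N\,T_n$ has the limit it would have if the $N$ inner products were independent.

The difficulty is that $p$ may diverge arbitrarily slowly. The $N$ inner products are then functions of only $np\ll N$ coordinates, so their joint law is singular with respect to the product of their marginals. For the same reason, an error such as $(\log n)/\sqrt p$ is too large.

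\subsection{Related literature}

Three lines of work are closest to this note.
\begin{enumerate}
\item \textit{The proof in \cite{JP}.} Finite-dimensional convergence is derived there from a martingale central limit theorem. The conditional variance is handled through several auxiliary lemmas and the total variation bound of Diaconis and Freedman \cite{DF}. Tightness on compact intervals, and then negligibility of the tails, are derived from a maximal inequality for degenerate U-processes over VC-type classes \cite{CFU}. We know of no other proof of the theorem.

\item \textit{Fixed dimension.} Silverman \cite{Sil} studied the empirical process of distances between uniform points on circles, tori and spheres. The pairwise independence of these distances, which we use as \cite{JP} does, is classical.

\item \textit{A single kernel.} General central limit theorems for degenerate U-statistics are given in \cite{Hall,deJong,DP}. Ebner, Garc\'ia-Portugu\'es and Verdebout \cite{EGV} prove one for Sobolev statistics on spheres of growing dimension, under a condition on the harmonic coefficients of the kernel. Such results concern finitely many kernels at a time, and leave the supremum in \eqref{T} to a separate argument.
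\end{enumerate}

\subsection{Our contribution}

The theorem is due to \cite{JP}; what we contribute is the proof. It differs from the original in two ways.
\begin{itemize}
\item \textbf{\textit{One pair at a time.}} We compare the characteristic function of a sum over pairs with that of an independent sum by telescoping. Each of the $N$ terms is $O(N^{-1}p^{-1/2})$, so the total error does not grow with $n$ (Proposition \ref{cf}).

\item \textbf{\textit{One estimate for both halves of the proof.}} For the indicator of an interval of length $\ell\ge1/N$, the error has order $\ell^{3/2}$. The exponent exceeds one, so a union bound over dyadic intervals controls the supremum. No moment of the sum beyond its variance is computed.
\end{itemize}

The individual devices are old. The telescoping is Lindeberg's replacement method \cite{Lin}, arranged as in the counting lemma for graph limits \cite{LS}. Lemma \ref{mix} is an expander mixing lemma \cite{AC}, proved by the eigenvalue multiplicity argument of \cite{SX,Gow}. Reading tails from the Taylor remainder of a characteristic function is standard (see \cite{vB}), as is dyadic chaining (see \cite{Bil}). We have not seen them combined in this way. The only fact about the sphere that we quote, besides rotation invariance, is the textbook description of spherical harmonics in Section \ref{notation}.

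Section \ref{results} states the results, including the three other model-free results of \cite{JP}. Section \ref{remarks} contains some remarks. The main theorem is proved in Sections \ref{pf-null} and \ref{pf-cf}, and the rest of Section \ref{proofs} is independent of these two.

\section{Main results}\label{results}

\subsection{Notation and preliminaries}\label{notation}

We take $n,p\ge2$. Then $m$ is a continuous increasing bijection from $[-1,1]$ to $[0,1]$. Put
\[
U_{ij}:=m(\X_i^\top\X_j).
\]
Under $H_0$, rotation invariance shows that $m(\bm x^\top\X_j)$ is uniform on $[0,1]$ for every fixed $\bm x\in\Sp$. Hence
\begin{equation}\label{unif}
\text{$U_{ij}$ is uniform on $[0,1]$ given $(\X_l)_{l\ne i}$, and also given $(\X_l)_{l\neq j}$.}
\end{equation}
In particular, the variables $U_{ij}$, $i<j$, are pairwise independent.

All functions are measurable. The norm $\|\cdot\|_q$ refers to Lebesgue measure on $[0,1]$ or to $\mu_0$ on $\Sp$. For a bounded $h:[0,1]\to\mathbb R$ with $\int_0^1h=0$, define
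\[
S(h):=\frac1{\sqrt N}\sum_{i<j}h(U_{ij}),\qquad\text{so that}\qquad \E S(h)^2=\|h\|_2^2\quad\text{under }H_0.
\]
With $G(u):=S(\one_{[0,u]}-u)$, the substitution $u=m(t)$ gives
\[
\sqrt N\,T_n=\sup_{u\in[0,1]}|G(u)|.
\]

We use the following facts from \cite[Chapters 1--2]{DX}. The space $L^2(\mu_0)$ is the orthogonal sum of the spaces $\mathcal H_k$, $k\ge0$, of spherical harmonics of degree $k$. Here $\mathcal H_0$ consists of the constants, and
\begin{equation}\label{dim}
\dim\mathcal H_k=\binom{k+p-2}{p-2}+\binom{k+p-3}{p-2}\ge p\qquad(k\ge1).
\end{equation}
By the Funk--Hecke formula \cite[Theorem 1.2.9]{DX}, an integral operator whose kernel is a bounded function of $\bm x^\top\bm y$ acts on each $\mathcal H_k$ as a scalar.

\subsection{The null distribution}

\begin{thm}[{\cite[Theorem 1]{JP}}]\label{null}
Let $(B_u)_{0\le u\le1}$ be a standard Brownian bridge. Under $H_0$, as $\min\{n,p\}\to\infty$,
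\[
\sqrt{\frac{n(n-1)}2}\;T_n\xrightarrow{d}\max_{u\in[0,1]}|B_u|.
\]
\end{thm}

We deduce Theorem \ref{null} from the following non-asymptotic bound.

\begin{prop}\label{cf}
Under $H_0$, for all $n,p\ge2$ and every bounded $h:[0,1]\to\mathbb R$ with $\int_0^1h=0$,
\[
\Big|\E e^{\ii S(h)}-e^{-\|h\|_2^2/2}\Big|\le\sqrt{\frac2p}\,\|h\|_2^3+\frac{\|h\|_3^3}{\sqrt N}.
\]
\end{prop}

The second term is the usual error for a sum of $N$ independent variables. The first accounts for all of the dependence.

\subsection{Consistency and an information lower bound}

The statistic $T_n$ estimates
\[
d(\mu,\mu_0):=\sup_{t\in[-1,1]}\big|\PP_\mu(\X_1^\top\X_2\le t)-m(t)\big|.
\]
The next three results show that $d$ identifies $\mu_0$ and that the test is rate-optimal with respect to $d$.

\begin{prop}[{\cite[Proposition 1]{JP}}]\label{char}
If $\nu$ is a Borel probability measure on $\Sp$ and $d(\nu,\mu_0)=0$, then $\nu=\mu_0$.
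\end{prop}

\begin{thm}[{\cite[Theorem 2]{JP}}]\label{cons}
Let $\mu_n$ be laws on $\mathbb S^{p_n-1}$, with $p_n$ bounded or not, such that $n\,d(\mu_n,\mu_0)\to\infty$. Then $\PP_{\mu_n}(\sqrt N\,T_n\ge c)\to1$ for every fixed $c$.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 3]{JP}}]\label{lower}
Let $0<\varepsilon<1/\sqrt{2\pi}$ and $\min\{n,p\}\to\infty$. Then
\[
\liminf\ \inf_\phi\Big\{\PP_{\mu_0}(\phi=1)+\sup_{d(\nu,\mu_0)\ge\varepsilon/n}\PP_\nu(\phi=0)\Big\}\ge\frac12,
\]
where the infimum runs over all tests $\phi$ based on $n$ observations.
\end{thm}

Proposition \ref{char} is proved in \cite{JP} by differentiation of measures. It also follows at once from the tensor identity in Tan \cite{Tan}, which underlies Sidelnikov's inequality \cite{Sid}; we recall that argument and claim no novelty for it. For Theorem \ref{cons} we keep the ingredients of \cite{JP}, namely Hoeffding's decomposition and the Berry--Esseen bound. We apply them at a single threshold, which removes the U-process inequality. Theorem \ref{lower} is stated in \cite{JP} for small $\varepsilon$ with the bound $1/4$, and its proof there uses Bessel function estimates and Le Cam's third lemma. We avoid both by projecting Ingster's Gaussian mixture \cite{IS} onto the sphere.

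\section{Conclusions and remarks}\label{remarks}

\begin{enumerate}
\item The sphere enters the proof of Theorem \ref{null} only through \eqref{unif} and Lemma \ref{mix}. The same proof therefore covers any array $U_{ij}=U_n(X_i,X_j)$, with $U_n$ symmetric and $X_i$ i.i.d., that satisfies \eqref{unif} and Lemma \ref{mix} with some $\lambda_n\to0$ in place of $p^{-1/2}$.

\item Taking $k=0$ in \eqref{grid} below gives $\E\sqrt N\,T_n\le62$ under $H_0$ for all $n,p\ge2$. The critical values of $\sqrt N\,T_n$ are thus bounded uniformly in the dimension.

\item The results of \cite{JP} on particular families of alternatives, such as the local power in the Watson model, are not treated here.
\end{enumerate}

\section{Proofs}\label{proofs}

We will twice use the elementary bound
\begin{equation}\label{exp}
0\le e^{-x}-1+x\le\min\{x,x^2/2\}\le x^{3/2}\qquad(x\ge0).
\end{equation}

\subsection{Proof of Theorem \ref{null}}\label{pf-null}

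\noindent\underline{\textit{Step 1: Finite-dimensional distributions.}}
Fix $u_1,\dots,u_k\in[0,1]$ and $\theta_1,\dots,\theta_k\in\mathbb R$, and let $h=\sum_j\theta_j(\one_{[0,u_j]}-u_j)$. This function does not depend on $n$ or $p$, and
\[
S(h)=\sum_j\theta_jG(u_j),\qquad
\|h\|_2^2=\sum_{j,l}\theta_j\theta_l(u_j\wedge u_l-u_ju_l)=\Var\Big(\sum_j\theta_jB_{u_j}\Big).
\]
By Proposition \ref{cf} and L\'evy's continuity theorem, $(G(u_j))_{j\le k}\xrightarrow{d}(B_{u_j})_{j\le k}$.

\medskip
\noindent\underline{\textit{Step 2: Increments.}}
Let $0\le u<v\le1$ with $\ell:=v-u\ge1/N$, and let $x>0$. Take $h=(\one_{(u,v]}-\ell)/x$, so that $S(h)=(G(v)-G(u))/x$. Then
\[
\sigma^3:=\|h\|_2^3\le\frac{\ell^{3/2}}{x^3},\qquad
\frac{\|h\|_3^3}{\sqrt N}\le\frac{\ell}{x^3\sqrt N}\le\frac{\ell^{3/2}}{x^3}.
\]
The function $\rho(y):=\cos y-1+y^2/2$ is nonnegative and increasing in $|y|$, and $\rho(1)>1/25$. Since $\E S(h)^2=\sigma^2$, Proposition \ref{cf} and \eqref{exp} give
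\[
\E\rho(S(h))=\Big(\E\cos S(h)-e^{-\sigma^2/2}\Big)+\Big(e^{-\sigma^2/2}-1+\frac{\sigma^2}2\Big)\le\frac{3\ell^{3/2}}{x^3}.
\]
By Markov's inequality,
\begin{equation}\label{incr}
\PP\big(|G(v)-G(u)|\ge x\big)\le\frac{75\,\ell^{3/2}}{x^3}.
\end{equation}

\medskip
\noindent\underline{\textit{Step 3: From a grid to the supremum.}}
Define
\[
M_k:=\max_{0\le j\le2^k}|G(j2^{-k})|,\qquad
D_k:=\max_{1\le j\le2^k}\big|G(j2^{-k})-G((j-1)2^{-k})\big|,
\]
and note that $M_k\le M_{k-1}+D_k$. Choose $L$ with $2^L\le N<2^{L+1}$. For $k\le L$, a union bound in \eqref{incr} yields
\[
\E D_k\le\int_0^\infty\min\{1,\,75\cdot2^{-k/2}x^{-3}\}\,dx=\tfrac32\cdot75^{1/3}\cdot2^{-k/6}\le7\cdot2^{-k/6}.
\]
Below the scale $2^{-L}$ we use monotonicity. The function $G(u)+\sqrt N u$ is nondecreasing, so $\sup|G|\le M_L+\sqrt N\,2^{-L}\le M_L+2/\sqrt N$. Hence, for $0\le k\le L$,
\begin{equation}\label{grid}
\E\big|\sqrt N\,T_n-M_k\big|\le\sum_{j=k+1}^L\E D_j+\frac2{\sqrt N}\le60\cdot2^{-k/6}+\frac2{\sqrt N}.
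\end{equation}
For fixed $k$, Step 1 shows that $M_k\xrightarrow{d}M_k^*:=\max_j|B_{j2^{-k}}|$. Therefore, for every bounded $1$-Lipschitz function $f$,
\[
\limsup\big|\E f(\sqrt N\,T_n)-\E f(M_k^*)\big|\le60\cdot2^{-k/6}.
\]
As $k\to\infty$, we have $M_k^*\to\max_u|B_u|$ almost surely by continuity of $B$, and the theorem follows. \hfill$\square$

\begin{remark}
The whole process converges as well. With $\pi_ku:=2^{-k}\lfloor2^ku\rfloor$ and $k\le L$, the reasoning of Step 3 gives $\sup_u|G(u)-G(\pi_ku)|\le\sum_{j=k+1}^LD_j+D_L+2/\sqrt N$. Together with Step 1, this shows that $G\xrightarrow{d}B$ in $D[0,1]$.
\end{remark}

\subsection{Proof of Proposition \ref{cf}}\label{pf-cf}

We first show that a single inner product is almost uncorrelated with any product of functions of its two endpoints.

\begin{lemma}\label{mix}
Let $g:[0,1]\to\mathbb C$ and $a,b:\Sp\to\mathbb C$ be bounded, with $\int_0^1g=0$. Under $H_0$,
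\[
\big|\E\big[g(U_{12})\,a(\X_1)\,b(\X_2)\big]\big|\le p^{-1/2}\,\|g\|_2\|a\|_2\|b\|_2.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{mix}.}
The operator $K$ on $L^2(\mu_0)$ with kernel $g(m(\bm x^\top\bm y))$ has Hilbert--Schmidt norm $\|g\|_2$. It acts on $\mathcal H_k$ as a scalar $\lambda_k$, and $\lambda_0=\int_0^1g=0$. For $k\ge1$, \eqref{dim} gives
\[
p|\lambda_k|^2\le|\lambda_k|^2\dim\mathcal H_k\le\|g\|_2^2.
\]
So $K$ has operator norm at most $p^{-1/2}\|g\|_2$. The expectation in question is $\int a\,Kb\,d\mu_0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{cf}.}
Put $\sigma:=\|h\|_2$, $w:=e^{\ii h/\sqrt N}$, $c:=\int_0^1w$ and $g:=w-c$. Then $|c|\le1$ and $\|g\|_2\le\|w-1\|_2\le\sigma/\sqrt N$. List the pairs in any order as $e_1,\dots,e_N$, and telescope:
\begin{equation}\label{tele}
\E e^{\ii S(h)}-c^N=\sum_{r=1}^Nc^{N-r}\Delta_r,\qquad
\Delta_r:=\E\Big[g(U_{e_r})\prod_{s<r}w(U_{e_s})\Big].
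\end{equation}
Fix $r$, write $e_r=\{j,k\}$, and let $\mathcal F$ be the $\sigma$-field generated by $(\X_l)_{l\ne j,k}$. No earlier pair contains both $j$ and $k$. Thus
\[
\prod_{s<r}w(U_{e_s})=e^{\ii A_j}e^{\ii A_k}e^{\ii A_0},
\]
where $A_j$, $A_k$ and $A_0$ are the sums of $h(U_{e_s})/\sqrt N$ over the earlier pairs containing $j$, containing $k$, and containing neither. Given $\mathcal F$, the sum $A_0$ is constant, $A_j$ is a function of $\X_j$, and $A_k$ is a function of $\X_k$.

By \eqref{unif}, $g(U_{jk})$ has mean zero given $(\mathcal F,\X_j)$ and given $(\mathcal F,\X_k)$. We may therefore subtract $1$ from both $e^{\ii A_j}$ and $e^{\ii A_k}$:
\[
\Delta_r=\E\Big[e^{\ii A_0}\,\E\big[g(U_{jk})(e^{\ii A_j}-1)(e^{\ii A_k}-1)\,\big|\,\mathcal F\big]\Big].
\]
Apply Lemma \ref{mix} to the inner expectation. Using $|e^{\ii y}-1|\le|y|$ and then the Cauchy--Schwarz inequality, we get
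\[
|\Delta_r|\le\frac{\|g\|_2}{\sqrt p}\,\E\sqrt{\E[A_j^2\mid\mathcal F]\;\E[A_k^2\mid\mathcal F]}
\le\frac{\sigma}{\sqrt{pN}}\sqrt{\E A_j^2\;\E A_k^2}.
\]
Each of $A_j$ and $A_k$ is a sum of at most $n-1\le\sqrt{2N}$ uncorrelated centered terms of variance $\sigma^2/N$. Hence $|\Delta_r|\le\sqrt{2/p}\,\sigma^3/N$, and \eqref{tele} gives
\[
\big|\E e^{\ii S(h)}-c^N\big|\le\sqrt{2/p}\;\sigma^3.
\]
Finally, Taylor's formula gives $|c-1+\sigma^2/(2N)|\le\|h\|_3^3/(6N^{3/2})$. By \eqref{exp} and $\sigma\le\|h\|_3$,
\[
\big|c^N-e^{-\sigma^2/2}\big|\le N\big|c-e^{-\sigma^2/(2N)}\big|
\le\frac{\|h\|_3^3}{6\sqrt N}+\frac{\sigma^3}{2^{3/2}\sqrt N}\le\frac{\|h\|_3^3}{\sqrt N}.
\]
Adding the last two displays proves the proposition. \hfill$\square$

\subsection{Proof of Proposition \ref{char}}

Fix $k\ge1$ and let $Q_\nu:=\int\bm x^{\otimes k}\,d\nu(\bm x)$. For any two laws $\nu,\nu'$ on the sphere,
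\[
\langle Q_\nu,Q_{\nu'}\rangle=\iint(\bm x^\top\bm y)^k\,d\nu(\bm x)\,d\nu'(\bm y).
\]
The integral $\int(\bm x^\top\bm y)^k\,d\mu_0(\bm y)$ does not depend on $\bm x$, so $\langle Q_\nu,Q_{\mu_0}\rangle=\|Q_{\mu_0}\|^2$. Therefore
\[
\|Q_\nu-Q_{\mu_0}\|^2=\E_\nu(\X_1^\top\X_2)^k-\E_{\mu_0}(\X_1^\top\X_2)^k,
\]
which vanishes if $d(\nu,\mu_0)=0$. Then $\nu$ and $\mu_0$ agree on all polynomials, and $\nu=\mu_0$ by the Stone--Weierstrass theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{cons}}

Let $F$ be the distribution function of $\X_1^\top\X_2$ under $\mu_n$. Choose $t=t_n$ such that $b:=\sqrt N\,(F(t)-m(t))$ satisfies $|b|\ge\sqrt N\,d(\mu_n,\mu_0)/2$. Then $|b|\to\infty$. Put $q(\bm x):=\PP_{\mu_n}(\bm x^\top\X_2\le t)-F(t)$ and
\[
\Lambda:=\frac{n-1}{\sqrt N}\sum_{i=1}^nq(\X_i),\qquad
R:=\frac1{\sqrt N}\sum_{i<j}\Big[\one_{\{\X_i^\top\X_j\le t\}}-F(t)-q(\X_i)-q(\X_j)\Big].
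\]
Evaluating \eqref{T} at $t$ gives $\sqrt N\,T_n\ge|b+\Lambda|-|R|$. The summands of $R$ are orthogonal, each with second moment $F(t)(1-F(t))-2\E q(\X_1)^2\le1$. So $\E R^2\le1$, and it suffices to show that $|b+\Lambda|\to\infty$ in probability.

The variable $\Lambda$ is a sum of i.i.d.\ centered terms bounded by $\sqrt2$. Let $s^2:=\Var\Lambda$. If $s>0$, the Berry--Esseen theorem says that the distribution function of $\Lambda$ is uniformly within $C/s$ of that of $N(0,s^2)$, with $C$ universal. Combining this with Chebyshev's inequality, we obtain for $1\le x\le|b|/2$ that
\[
\PP(|b+\Lambda|\le x)\le\min\Big\{\frac{4s^2}{b^2},\frac{C'x}{s}\Big\}\le\Big(\frac{2C'x}{|b|}\Big)^{2/3},
\]
where $C'$ is universal and the last step uses $\min\{y,z\}\le y^{1/3}z^{2/3}$. If $s=0$, the probability is zero. For fixed $x$ the bound tends to zero. \hfill$\square$

\subsection{Proof of Theorem \ref{lower}}

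Let $\bm Z\sim N(\bm0,I_p)$, and let $\nu_{\bm\theta}$ be the law of $(\bm Z+\bm\theta)/\|\bm Z+\bm\theta\|$, so that $\nu_{\bm0}=\mu_0$. Put $s^2:=1/(n\sqrt p)$. Every $\bm\theta\in\{-s,s\}^p$ has norm $r$, where $r^2=\sqrt p/n$.

\medskip
\noindent\underline{\textit{Step 1: These alternatives cannot be detected.}}
Let $\bm\theta,\bm\theta'$ be independent and uniform on $\{-s,s\}^p$. The likelihood ratio $\mathcal L$ of the mixture $\E_{\bm\theta}N(\bm\theta,I_p)^{\otimes n}$ with respect to $N(\bm0,I_p)^{\otimes n}$ satisfies, under the latter law,
\[
\E\mathcal L^2=\E e^{n\bm\theta^\top\bm\theta'}=\cosh(ns^2)^p\le e^{pn^2s^4/2}=e^{1/2}.
\]
The two laws are thus within total variation distance $\frac12(e^{1/2}-1)^{1/2}<\frac12$. Normalizing the observations cannot increase this distance. So every test $\phi$ satisfies
\[
\PP_{\mu_0}(\phi=1)+\max_{\bm\theta\in\{-s,s\}^p}\PP_{\nu_{\bm\theta}}(\phi=0)\ge\tfrac12.
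\]

\noindent\underline{\textit{Step 2: They are separated from the null.}}
Let $\Phi$ and $\varphi$ denote the standard normal distribution function and density. Under $\nu_{\bm\theta}$, we have $\PP(\X_1^\top\X_2>0\mid\X_1)=\Phi(\bm\theta^\top\X_1)$, whereas $m(0)=1/2$. Take independent $\xi\sim N(0,1)$, $W\sim\chi^2_{p-1}$ and $V$ uniform on $[0,1]$. Rotating $\bm\theta$ onto the first axis gives
\[
d(\nu_{\bm\theta},\mu_0)\ge\E\psi(\xi+r),\qquad\psi(y):=\Phi\Big(\frac{ry}{\sqrt{y^2+W}}\Big)-\frac12.
\]
The function $\psi$ is odd and increasing. Hence $\E\psi(\xi)=0$ and $\E\psi(\xi+r)=r\,\E\psi'(Y)$, where $Y:=\xi+rV$. Since $nr^2=\sqrt p$, this reads
\[
n\,d(\nu_{\bm\theta},\mu_0)\ge\E\bigg[\varphi\Big(\frac{rY}{\sqrt{Y^2+W}}\Big)\frac{\sqrt p\,W}{(Y^2+W)^{3/2}}\bigg].
\]
Because $p\to\infty$ and $r^2/\sqrt p=1/n\to0$, we have $W/p\to1$, $Y^2/p\to0$ and $rY/\sqrt p\to0$ in probability. By Fatou's lemma, the right-hand side has lower limit at least $\varphi(0)=1/\sqrt{2\pi}$. It is the same for all $\bm\theta\in\{-s,s\}^p$. So eventually $d(\nu_{\bm\theta},\mu_0)\ge\varepsilon/n$ for all of them, and Step 1 gives the theorem. \hfill$\square$

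\end{document}
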